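\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\dl}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\sst}{\subseteq}
\newcommand{\wH}{\widetilde H}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\kpar}{K_{\mathrm{par}}(G)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hdim}{Hdim}

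\begin{document}

\title[Finiteness conditions for partial crossed products]{Hochschild cohomology and finiteness conditions for partial crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR$ be the crossed product by a unital partial action of a countable group $G$ on the algebra $\A$ of locally constant functions on a compact metrizable totally disconnected space $X$. For every $n$ we give a necessary and sufficient condition for the bimodule $\cR$ to be of type $\FP_n$, and we deduce a characterization of the homologically smooth algebras in this class. The condition concerns the large-scale homology of the sets of elements of $G$ which move two given points of $X$ apart. For free partial actions of abelian groups it implies that the Hochschild cohomology of $\cR$ is the partial group cohomology $H^*_{par}(G,\A)$ up to degree $n$. For $\Z^d$-subshifts it follows from the $n$-tameness of the nonexpansive directions, which carries a principle of Bieri, Strebel and Groves from metabelian groups to arbitrary subshifts. For each $d\ge2$ we also obtain simple crossed products which are of type $\FP_d$ as bimodules, but are neither of type $\FP_{d+1}$ nor finitely presented.
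\end{abstract}

\maketitle

\section*{Introduction}

The homological theory of bimodules over a group algebra $KG$ reduces to that of the group. Hochschild cohomology is group cohomology with adjoint coefficients, and the bimodule $KG$ is of type $\FP_n$ precisely when $G$ is of type $\FP_n$ over $K$. By Brown's criterion \cite{Brown}, the latter property can be read off from the large-scale geometry of $G$. One would like to have such a dictionary for crossed products $\cR=\A\rtimes G$ by partial actions \cite{DE}. The basic case is that of a commutative algebra $\A$ generated by idempotents. It covers partial group algebras \cite{DE}, Leavitt path algebras \cite{GR} and the crossed products of subshifts, all of which are Steinberg algebras of transformation groupoids \cite{BeGo}.

Alvares, Alves and Redondo \cite{AAR} introduced their cohomology $H^*_{par}(G,-)$ in order to approach the Hochschild cohomology of partial crossed products, and they connected the two by a spectral sequence. Dokuchaev, Khrypchenko and Sim\'on \cite{DKS} described $H^*_{par}(G,-)$ by cochains and reduced it to ordinary group cohomology when the coefficients form a product of blocks. Jerez \cite{Jerez} obtained such a reduction for all coefficients and all countable groups. The passage to the crossed product is less well understood. There are further spectral sequences \cite{DKS2}, and there are results on the Hochschild \emph{homology} of Steinberg algebras \cite{ACM}. On the side of finiteness conditions, Nekrashevych \cite{Nek} related finite generation to expansivity. As far as we know, no criterion has been available in any degree $n\ge2$, nor for homological smoothness. The difficulty is that $\A$ is flat over $\A\otimes\A$, which helps in homology, but is not finitely presented over it unless $\dim\A<\infty$.

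In the present paper we obtain the criterion in all degrees. Let $X$ be the spectrum of $\A$. To a point $x\in X$ one attaches the set $\Om_x$ of those $g\in G$ which are defined at $x$. To a pair $x\ne y$ we attach \emph{difference sets}, formed by those $g\in\Om_x$ which are undefined at $y$ or move $x$ and $y$ apart. Our main result, Theorem~\ref{main}, says that \emph{the bimodule $\cR$ is of type $\FP_n$ if and only if the sets $\Om_x$ are uniformly $(n-1)$-acyclic and the difference sets are uniformly $(n-2)$-acyclic.} No freeness, minimality or restriction on the countable group $G$ is imposed. If $X$ is a point, this is Brown's criterion, whose proof by direct products we use.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:HH} we replace bimodules by modules over the crossed product of the diagonal action on $X\times X$. With the help of the resolution from \cite{DKS}, we then express Hochschild cohomology through partial group cohomology by a long exact sequence (Theorem~\ref{les}), which involves a module of multipliers.

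Section~\ref{sec:fin} contains the proof of Theorem~\ref{main} and the resulting characterization of smoothness (Corollary~\ref{smooth}). In particular, a finitely presented $\cR$ is hereditary whenever $G$ is a free group. This settles the finitely presented case of a conjecture of Steinberg \cite{St}. For a free partial action of an abelian group, Theorem~\ref{compare} identifies $HH^j(\cR,\cR)$ with $H^j_{par}(G,\A)$ in the range given by the criterion. Theorem~\ref{obstruction} and Proposition~\ref{top} show that this range cannot be enlarged in general.

In Section~\ref{sec:sub} we turn to subshifts. Bieri and Strebel \cite{BS} characterized the finitely presented metabelian groups by the $2$-tameness of a subset of a sphere, and Bieri and Groves \cite{BG} conjectured that $m$-tameness corresponds to $\FP_m$. For algebraic $\Z^d$-actions that subset is closely related to the nonexpansive directions of Boyle and Lind \cite{BL} (see \cite{ELMW,EKL}). Theorem~\ref{tame} shows that $m$-tameness of the nonexpansive directions gives type $\FP_m$ for an arbitrary subshift, with no algebraic structure on it. We conclude with simple algebras whose finiteness length is any prescribed $d\ge2$ (Theorem~\ref{example}). Finite presentability itself is not characterized here. We obtain a necessary condition and a sufficient one, and the last theorem shows that it differs from $\FP_2$ already for $G=\Z^2$.

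\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a field and $G$ is a countable group. For a locally compact Hausdorff totally disconnected space $Z$, we write $C(Z)$ for the algebra of compactly supported locally constant functions $Z\to K$. We fix a nonempty compact metrizable totally disconnected space $X$ and put $\A=C(X)$. These are exactly the nonzero commutative unital algebras generated by countably many idempotents.

A unital partial action $\alpha$ of $G$ on $\A$ amounts to clopen sets $X_g\sst X$ and homeomorphisms $X_g\to X_{g^{-1}}$, $x\mapsto xg$, with $X_1=X$ and $x1=x$, subject to the following rule. If
\[
\Om_x=\{g\in G\mid x\in X_g\},
\]
then for all $g\in\Om_x$ one has
\begin{equation}\label{pa}
\Om_{xg}=g^{-1}\Om_x,\qquad (xg)h=x(gh)\quad(h\in\Om_{xg}).
\end{equation}
The ideals of $\alpha$ are $C(X_g)$, and $\alpha_g(a)(x)=a(xg)$. The action is \emph{global} if all $X_g$ equal $X$, and \emph{free} if $xg=x$ implies $g=1$. The \emph{crossed product} is
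\[
\cR=\A\rtimes G=\bigoplus_{g\in G}C(X_g)\dl_g,\qquad (a\dl_g)(b\dl_h)=a\,\alpha_g(1_{X_{g^{-1}}}b)\,\dl_{gh}.
\]
The elements $u_g=1_{X_g}\dl_g$ form a partial representation of $G$, and $au_g\mapsto u_{g^{-1}}a$ is an anti-automorphism of $\cR$.

A module is \emph{of type $\FP_n$} if it has a projective resolution which is finitely generated in degrees $\le n$. Put $\cR^e=\cR\otimes\cR^{\mathrm{op}}$. We say that $\cR$ is \emph{bi-$\FP_n$} if it is of type $\FP_n$ over $\cR^e$. Every finitely presented algebra is bi-$\FP_2$. The projective dimension of $\cR$ over $\cR^e$ is denoted by $\Hdim\cR$; it bounds the global dimension of $\cR$ from above. The algebra $\cR$ is \emph{(homologically) smooth} if it has a finite resolution by finitely generated projective $\cR^e$-modules. As usual, $HH^n(\cR,M)=\Ext^n_{\cR^e}(\cR,M)$.

Let $Y$ be a compact Hausdorff totally disconnected space and $N$ a $C(Y)$-module. The \emph{stalk} $N_p$ at $p\in Y$ is $N/\mathfrak m_pN$, where $\mathfrak m_p$ is the ideal of functions vanishing at $p$. It coincides with the localization of $N$ at $\mathfrak m_p$. Hence taking stalks is exact, and a homomorphism is zero if and only if it is zero on every stalk.

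We need the following module version of \cite[Theorem 2.2]{Brown}.

\begin{lem}\label{brown}
Let $N$ be a module over a ring $T$. Let $Q^1\to Q^2\to\cdots$ be nonnegative complexes of finitely generated projective $T$-modules with compatible surjective augmentations $Q^r_0\to N$, such that $\varinjlim Q^r$ is a resolution of $N$. Write $\wH_j(Q^r)$ for the homology of the augmented complex. Then $N$ is of type $\FP_n$, $n\ge1$, if and only if for each $r$ there is $s\ge r$ such that $\wH_j(Q^r)\to\wH_j(Q^s)$ is zero for $0\le j<n$.
\end{lem}
\begin{proof}
By the criterion of Bieri and Eckmann \cite{BE}, $N$ is of type $\FP_n$ if and only if, for every set $I$, the map $T^I\otimes_TN\to N^I$ is bijective and $\Tor^T_j(T^I,N)=0$ for $0<j<n$. The map is surjective, because $N$ is finitely generated. Now $\varinjlim Q^r$ is a flat resolution, and $T^I\otimes_TQ^r=(Q^r)^I$. So the criterion says that $\varinjlim_r\wH_j(Q^r)^I=0$ for $0\le j<n$ and all $I$. This clearly follows from the stated condition. For the converse, take $I=\wH_j(Q^r)$ and consider the family of all elements of $\wH_j(Q^r)$.
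\end{proof}

\section{The Hochschild cohomology}\label{sec:HH}

\subsection{From bimodules to the diagonal action}

From now on $Y=X\times X$, and $\Delta\sst Y$ is the diagonal. The anti-automorphism of $\cR$ identifies $\cR^e$ with
\[
\cR\otimes\cR=C(Y)\rtimes(G\times G),
\]
where $(g,h)$ is defined on $X_g\times X_h$. The element $(a\otimes b)\dl_{(g,h)}$ acts on a bimodule by $m\mapsto au_g\,m\,u_{h^{-1}}b$.

Let $\cT=C(Y)\rtimes G$ be the subalgebra of $\cR^e$ which corresponds to the diagonal subgroup. It is the crossed product by the partial action $(x,y)g=(xg,yg)$, for which
\[
Y_g=X_g\times X_g,\qquad \Om_{(x,y)}=\Om_x\cap\Om_y.
\]
As a $\cT$-module, $\cR$ decomposes over the conjugacy classes $c$ of $G$:
\begin{equation}\label{classes}
\cR=\bigoplus_c\cR_c,\qquad \cR_c=\bigoplus_{t\in c}C(X_t)\dl_t.
\end{equation}
A function $f\in C(Y)$ acts on $C(X_t)\dl_t$ as multiplication by $x\mapsto f(x,xt)$. The summand $\cR_{\{1\}}$ is $\A$, with $(f\dl_g\cdot a)(x)=f(x,x)a(xg)$.

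\begin{lem}\label{induce}
The algebra $\cR^e$ is projective as a left and as a right $\cT$-module. The map $\cR^e\otimes_\cT\A\to\cR$, $z\otimes a\mapsto z\cdot a$, is an isomorphism.
\end{lem}
\begin{proof}
For $t\in G$ let $E_t$ be the sum of the components of $\cR^e$ of degrees $(tg,g)$, $g\in G$. Then $\cR^e=\bigoplus_tE_t$ as a right $\cT$-module. Fix $t$, enumerate $G=\{g_1,g_2,\dots\}$, and put
\[
\gamma_j=(tg_j,g_j),\qquad W_j=(X_{tg_j}\times X_{g_j})\setminus\bigcup_{i<j}(X_{tg_i}\times X_{g_i}).
\]
The clopen sets $W_j$ are disjoint, and $E_t=\bigoplus_j1_{W_j}E_t$. Let $e_j=1_{W_j\gamma_j}$, $w_j=1_{W_j}\dl_{\gamma_j}$ and $w_j^*=e_j\dl_{\gamma_j^{-1}}$. Then
\[
w_jw_j^*=1_{W_j},\qquad w_j^*w_j=e_j,\qquad w_j^*E_t\sst\cT.
\]
Hence left multiplication by $w_j$ is an isomorphism $e_j\cT\to1_{W_j}E_t$, and $E_t$ is projective. The statement for the left side follows by applying the anti-automorphism of $\cR^e$, which preserves $\cT$.

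We have obtained $E_t\otimes_\cT\A=\bigoplus_jw_j\otimes e_j\A\cong\bigoplus_je_j\A$. The sets
\[
V_j=\{x\in X_t\mid(x,xt)\in W_j\}
\]
form a clopen partition of $X_t$, since $(x,xt)\in X_t\times X_1$. By \eqref{pa}, the map $x\mapsto x(tg_j)$ is a homeomorphism of $V_j$ onto the set $\{z\in X\mid(z,z)\in W_j\gamma_j\}$, whose algebra of functions is $e_j\A$. For $a\in e_j\A$ one has $w_j\cdot a=a'\dl_t$, where $a'(x)=a(x(tg_j))$ on $V_j$ and $a'=0$ elsewhere. Thus $w_j\otimes e_j\A$ is mapped bijectively onto $C(V_j)\dl_t$, and $E_t\otimes_\cT\A$ onto $C(X_t)\dl_t$.
\end{proof}

\begin{prop}\label{reduce}
For every $\cR$-bimodule $M$ one has $HH^*(\cR,M)\cong\Ext^*_\cT(\A,M)$. The algebra $\cR$ is bi-$\FP_n$ if and only if the $\cT$-module $\A$ is of type $\FP_n$. Moreover, $\Hdim\cR$ is the projective dimension of $\A$ over $\cT$.
\end{prop}
\begin{proof}
By Lemma~\ref{induce}, the functor $\cR^e\otimes_\cT-$ takes a projective resolution of $\A$ to one of $\cR$. This proves the first assertion and one half of each of the other two.

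This functor is also faithful, as $\cT=E_1$ is a direct summand of $\cR^e$. If $\cR^e\otimes_\cT N$ is finitely generated, then it equals $\cR^e\otimes_\cT N_0$ for some finitely generated $N_0\sst N$, whence $N=N_0$. Applying this to the successive syzygies of $\A$ and using Schanuel's lemma, we see that $\FP_n$ descends from $\cR$ to $\A$. Finally, a projective bimodule resolution of $\cR$ is $\cT$-projective, and $\A$ is a direct summand of $\cR$ by \eqref{classes}. This gives the remaining inequality of dimensions.
\end{proof}

\subsection{A projective resolution and an exact sequence}

For $n\ge0$ put
\[
Z_n=\{(p;g_0,\dots,g_n)\in Y\times G^{n+1}\mid g_0,\dots,g_n\in\Om_p\},\qquad C_n=C(Z_n).
\]
This is a $\cT$-module by means of
\[
(f\dl_g\cdot\phi)(p;g_0,\dots,g_n)=f(p)\,\phi(pg;g^{-1}g_0,\dots,g^{-1}g_n),
\]
the right-hand side being $0$ for $p\notin Y_g$. The same formula makes $C_{-1}=C(Y)$ a $\cT$-module. The stalk of $C_n$ at $p$ is the vector space with basis $\Om_p^{n+1}$. The alternating sum of the omissions of one entry defines $\cT$-linear maps $\partial:C_n\to C_{n-1}$. On each stalk we get the augmented chain complex of the full simplex on $\Om_p$, so $C_\bullet$ is a resolution of $C(Y)$.

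The space $Z_n$ is the disjoint union, over $\mathbf h=(h_1,\dots,h_n)\in G^n$, of the sets $Z_{\mathbf h}$ of its points of the form $(p;g,gh_1,\dots,gh_n)$. Put $Y_{\mathbf h}=Y_{h_1}\cap\dots\cap Y_{h_n}$. Under the identification $\cT=C(Z_0)$, right multiplication by $1_V$ is restriction to $\{(p;g)\mid pg\in V\}$. Consequently, for each clopen $V\sst Y_{\mathbf h}$,
\begin{equation}\label{summand}
C(\{(p;g,gh_1,\dots,gh_n)\in Z_{\mathbf h}\mid pg\in V\})\cong\cT1_V.
\end{equation}
In particular, $C_n\cong\bigoplus_{\mathbf h}\cT1_{Y_{\mathbf h}}$ is projective.

Every $\cT$-module is a module over the partial group algebra $\kpar$ through $[g]\mapsto1_{Y_g}\dl_g$. Recall that $H^*_{par}(G,-)=\Ext^*_{\kpar}(B,-)$, where $B$ is the subalgebra generated by the idempotents $e_g=[g][g^{-1}]$. It is proved in \cite[Section 2.3]{DKS} that the modules
\[
P_n=\bigoplus_{g_1,\dots,g_n\in G}\kpar\, e_{g_1}e_{g_1g_2}\cdots e_{g_1\cdots g_n},
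\]
with the bar differential, form a projective resolution of $B$. The substitution $h_i=g_1\cdots g_i$ identifies $C_\bullet$ with $\cT\otimes_{\kpar}P_\bullet$. Hence, for every $\cT$-module $M$,
\begin{equation}\label{partial}
\Ext^n_\cT(C(Y),M)=H^n(\Hom_\cT(C_\bullet,M))=H^n_{par}(G,M).
\end{equation}

Let $J=C(Y\setminus\Delta)$. Since $xg=yg$ only if $x=y$, the set $\cI=J\cT=\cT J$ is an ideal of $\cT$. Choose a partition of $Y\setminus\Delta$ into countably many compact open sets, with characteristic functions $\e_k$. Then $\cI=\bigoplus_k\cT\e_k=\bigoplus_k\e_k\cT$.

\begin{defn}
The \emph{module of multipliers} of a $\cT$-module $M$ is
\[
\M(M)=\Hom_\cT(\cI,M)\cong\prod_k\e_kM,
\]
on which $\cT$ acts through its right action on $\cI$. There is a natural homomorphism $M\to\M(M)$, $m\mapsto(z\mapsto zm)$. We call $M$ \emph{distant} if some idempotent of $J$ acts on $M$ as the identity.
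\end{defn}

\begin{thrm}\label{les}
For every $\cT$-module $M$ there is a natural exact sequence
\[
\cdots\to\Ext^n_\cT(\A,M)\to H^n_{par}(G,M)\to H^n_{par}(G,\M(M))\to\Ext^{n+1}_\cT(\A,M)\to\cdots,
\]
in which $\Ext^n_\cT(\A,M)=HH^n(\cR,M)$ if $M$ is an $\cR$-bimodule. If $JM=0$, then $\Ext^*_\cT(\A,M)=H^*_{par}(G,M)$. If $M$ is distant, then $M=\M(M)$ and $\Ext^*_\cT(\A,M)=0$.
\end{thrm}
\begin{proof}
The complex $\cI C_\bullet=JC_\bullet\cong\cI\otimes_\cT C_\bullet$ consists of the functions supported over $Y\setminus\Delta$. It is a resolution of $J$, as one sees on the stalks. Its terms are direct sums of modules $\cT\e_k1_V$, so they are projective. By adjunction,
\[
\Hom_\cT(\cI\otimes_\cT C_\bullet,M)=\Hom_\cT(C_\bullet,\M(M)),
\]
and therefore $\Ext^n_\cT(J,M)=H^n_{par}(G,\M(M))$ by \eqref{partial}. The required sequence now comes from $0\to J\to C(Y)\to\A\to0$.

If $JM=0$, then $\M(M)=0$. If $M$ is distant, then only finitely many $\e_k$ act nontrivially on $M$, and their sum acts as the identity. So $M\to\M(M)$ is bijective.
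\end{proof}

\section{Finiteness}\label{sec:fin}

\subsection{Difference sets}

Fix finite symmetric sets $1\in S_1\sst S_2\sst\cdots$ with union $G$. Fix also equivalence relations $\sim_1,\sim_2,\dots$ on $X$ with clopen classes, each refining the preceding one and having intersection $\Delta$, such that
\begin{equation}\label{sim}
x\sim_ry\ \Longrightarrow\ \Om_x\cap S_r=\Om_y\cap S_r.
\end{equation}
They exist because $X$ has only countably many clopen subsets. By compactness they form a base of neighbourhoods of $\Delta$.

\begin{defn}
The \emph{difference sets} of $x,y\in X$ are
\[
D_r(x,y)=\{g\in\Om_x\mid g\notin\Om_y\ \text{ or }\ xg\not\sim_ryg\},\qquad r\ge1.
\]
\end{defn}

A tuple $(g_0,\dots,g_n)$ is \emph{$r$-small} if $g_i^{-1}g_j\in S_r$ for all $i,j$. For $E\sst G$ let $V^r(E)$ be the chain complex over $K$ spanned by the $r$-small tuples of elements of $E$. This is the ordered chain complex of a Vietoris--Rips complex of $E$. Its reduced homology is denoted by $\wH^r_j(E)$, $j\ge-1$. Thus $\wH^r_{-1}(E)$ is $K$ if $E$ is empty and $0$ otherwise.

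\begin{defn}
Let $(L_r(i))_{r\ge1}$, $i\in I$, be a family of direct systems of vector spaces. It is \emph{uniformly null} if for each $r$ there is $s\ge r$ such that $L_r(i)\to L_s(i)$ is zero for all $i$. A family of chains $E_1(i)\sst E_2(i)\sst\cdots$ of subsets of $G$ is \emph{uniformly $k$-acyclic} if $\wH^r_j(E_r(i))$ is uniformly null for $-1\le j\le k$. A single set is regarded as a constant chain.
\end{defn}

For instance, the difference sets of the pairs $x\ne y$ are uniformly $(-1)$-acyclic when, for some $r$, none of the sets $D_r(x,y)$ is empty. This is expansivity. We shall use the evident fact that if $L'\to L\to L''$ is exact and $L'$, $L''$ are uniformly null, then so is $L$.

\begin{lem}\label{close}
Let $E_r(i)$ and $E'_r(i)$ be two families of chains. Suppose that for each $r$ there is $s$ with $E_r(i)\sst E'_s(i)S_s$ and $E'_r(i)\sst E_s(i)S_s$ for all $i$. If one family is uniformly $k$-acyclic, then so is the other.
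\end{lem}
\begin{proof}
Suppose that $E'$ is uniformly $k$-acyclic, and fix $r$. All the indices below are independent of $i$. Choose maps $\varphi:E_r(i)\to E'_s(i)$ with $\varphi(g)\in gS_s$. They induce chain maps $V^r(E_r(i))\to V^{r_1}(E'_{r_1}(i))$ for some $r_1$. Choose $r_2\ge r_1$ which kills the reduced homology in degrees $\le k$, and then similar maps $\psi:E'_{r_2}(i)\to E_{s'}(i)$. The elements $g^{-1}\psi\varphi(g)$ lie in a fixed finite set. So, for $r_3$ large, the prism operator is a homotopy from $\psi\varphi$ to the inclusion $V^r(E_r(i))\to V^{r_3}(E_{r_3}(i))$. The inclusion is therefore zero on the reduced homology in degrees $\le k$.
\end{proof}

\subsection{The criterion}

We approximate a flat resolution of $\A$ by complexes of finite type. Two limits have to be taken at the same time, since the simplices grow while the neighbourhood of the diagonal shrinks.

\begin{defn}
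Let $C^r_n\sst C_n$ consist of the functions supported on the points $(x,y;g_0,\dots,g_n)$ such that $(g_0,\dots,g_n)$ is $r$-small. Let $N^r_n\sst C^r_n$ be defined by the further condition that $xg_i\not\sim_ryg_i$ for all $i$. These are subcomplexes of $\cT$-modules which increase with $r$, and we put $Q^r=C^r/N^r$.
\end{defn}

The composition $C_0\to C(Y)\to\A$ vanishes on $N^r_0$, so it gives compatible surjective augmentations $Q^r_0\to\A$.

\begin{lem}\label{Q}
Each $Q^r_n$ is a finitely generated projective $\cT$-module, and $\varinjlim Q^r$ is a resolution of $\A$.
\end{lem}
\begin{proof}
The module $C^r_n$ is the sum of the modules $C(Z_{\mathbf h})$ over the finitely many $\mathbf h$ such that $(1,h_1,\dots,h_n)$ is $r$-small. On $Z_{\mathbf h}$, the condition which defines $N^r_n$ is a clopen condition on the point $(x,y)g_0\in Y_{\mathbf h}$. By \eqref{summand}, $Q^r_n$ is a finite direct sum of modules $\cT1_V$.

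Clearly $\bigcup_rC^r=C_\bullet$. If $x\ne y$, then $xg_i\ne yg_i$ for all $i$. So the open subsets of $Z_n$ which define the $N^r_n$ increase and cover the part of $Z_n$ lying over $Y\setminus\Delta$. As supports are compact, $\bigcup_rN^r=JC_\bullet$. Thus $\varinjlim Q^r=C_\bullet/JC_\bullet$, which is a resolution of $C(Y)/J=\A$.
\end{proof}

\begin{lem}\label{stalk}
The stalk of $Q^r$ at $(x,y)$ is isomorphic to $V^r(\Om_x)/V^r(D_r(x,y))$, compatibly with the maps $Q^r\to Q^{r+1}$.
\end{lem}
\begin{proof}
Put $p=(x,y)$. By definition the stalk is $V^r(\Om_p)/V^r(\Om_p\cap D_r(x,y))$. The inclusion $\Om_p\sst\Om_x$ maps it injectively, and compatibly with $r$, into the stated complex. For surjectivity, let $(g_0,\dots,g_n)$ be an $r$-small tuple in $\Om_x$ with $g_i\notin D_r(x,y)$ for some $i$. Then $g_i\in\Om_y$ and $xg_i\sim_ryg_i$. By \eqref{pa} and \eqref{sim}, for every $j$,
\[
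g_i^{-1}g_j\in S_r\cap\Om_{xg_i}=S_r\cap\Om_{yg_i}\sst g_i^{-1}\Om_y.
\]
Hence the tuple lies in $\Om_p$.
\end{proof}

\begin{thrm}\label{main}
Let $n\ge1$. The crossed product $\cR=C(X)\rtimes G$ is bi-$\FP_n$ if and only if the following two conditions hold:
\begin{enumerate}
\item the sets $\Om_x$, $x\in X$, are uniformly $(n-1)$-acyclic;
\item the difference sets $D_r(x,y)$, $x\ne y$, are uniformly $(n-2)$-acyclic.
\end{enumerate}
\end{thrm}
\begin{proof}
By Proposition~\ref{reduce} and Lemmas~\ref{brown} and~\ref{Q}, the algebra $\cR$ is bi-$\FP_n$ if and only if for each $r$ there is $s$ such that $\wH_j(Q^r)\to\wH_j(Q^s)$ vanishes for $0\le j<n$. Vanishing can be tested on stalks. So this means that the stalks $\wH_j(Q^r)_p$, $p\in Y$, are uniformly null for $0\le j<n$.

At $p=(x,x)$ we have $\A_p=K$ and $D_r(x,x)=\emptyset$. By Lemma~\ref{stalk} the stalk is $\wH^r_j(\Om_x)$. Thus the points of $\Delta$ give exactly condition (1).

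Assume (1), and let $p=(x,y)$ with $x\ne y$. Then $\A_p=0$, and Lemma~\ref{stalk} gives, for $j\ge0$, exact sequences
\[
\wH^r_j(\Om_x)\to\wH_j(Q^r)_p\to\wH^r_{j-1}(D_r(x,y))\to\wH^r_{j-1}(\Om_x),
\]
compatible with $r$. For $j<n$ the outer terms are uniformly null. Hence the second term is uniformly null if and only if the third one is. For $0\le j<n$ this is condition (2).
\end{proof}

\begin{rem}\label{global}
It follows that conditions (1) and (2), taken together, do not depend on the choice of $S_r$ and $\sim_r$. They are clearly inherited by closed invariant subsets of $X$. If $X$ is a point with the trivial global action, then $\cT=KG$ and (2) is void. Therefore, for any global action, (1) says that $G$ is of type $\FP_n$ over $K$.
\end{rem}

Restriction to $\Delta$ identifies the algebra $\cT/\cI$ with $\cR$, and it makes $\A$ the natural left $\cR$-module. Let $h(\alpha)$ be its flat dimension, that is, the homological dimension over $K$ of the transformation groupoid.

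\begin{cor}\label{smooth}
The algebra $\cR$ is smooth if and only if $h(\alpha)$ is finite and the conditions of Theorem~\ref{main} hold for $n=h(\alpha)+1$. In this case $\Hdim\cR=h(\alpha)$. Moreover, one always has $h(\alpha)\le\mathrm{hd}_K\,G$.
\end{cor}
\begin{proof}
Since $\cI=\bigoplus_k\cT\e_k=\bigoplus_k\e_k\cT$, the quotient $\cT/\cI$ is flat over $\cT$ on both sides. So a flat resolution of $\A$ over $\cT/\cI$ is flat over $\cT$, and $(\cT/\cI)\otimes_\cT-$ takes a flat resolution of $\A$ over $\cT$ to one over $\cT/\cI$. Thus $h=h(\alpha)$ is also the flat dimension of $\A$ over $\cT$.

The necessity is now clear from Proposition~\ref{reduce} and Theorem~\ref{main}. Conversely, if $\A$ is of type $\FP_{h+1}$, then its $h$-th syzygy can be chosen finitely presented. It is flat, and hence finitely generated projective.

Finally, $C_\bullet/JC_\bullet\cong\cR\otimes_{\kpar}P_\bullet$ is a projective resolution of $\A$ over $\cR$. So $\Tor^\cR_*(N,\A)=\Tor^{\kpar}_*(N,B)$ for every right $\cR$-module $N$. The main theorem of \cite{Jerez} states that the partial homology of $G$, with any coefficients, is the ordinary homology of $G$ with coefficients in a suitable $KG$-module. Hence it vanishes above $\mathrm{hd}_K\,G$.
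\end{proof}

\begin{cor}
If $G$ is a free group and $\cR$ is finitely presented, or just bi-$\FP_2$, then $\cR$ is smooth and $\Hdim\cR\le1$. In particular, $\cR$ is hereditary.
\end{cor}

\begin{exm}
Let a free group of finite rank act on its boundary, and let $x\sim_ry$ mean that the first $r$ letters of $x$ and $y$ coincide. Then $D_r(x,y)$ is the open $r$-neighbourhood of the line from $x$ to $y$. By Lemma~\ref{close}, these sets are uniformly $k$-acyclic for all $k$, and we recover the known smoothness of this Leavitt path algebra. For $\kpar$, the sets $\Om_x$ are all the subsets of $G$ which contain $1$. The sets $\{1,g\}$ show that $\kpar$ is not bi-$\FP_1$ when $G$ is infinite.
\end{exm}

\subsection{Comparison of the two cohomologies}

By \eqref{classes} and Theorem~\ref{les}, $H^j_{par}(G,\A)$ is always a direct summand of $HH^j(\cR,\cR)$. The criterion allows us to control its complement.

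\begin{thrm}\label{compare}
Assume the conditions of Theorem~\ref{main}. Then, for $j\le n$,
\[
HH^j(\cR,\cR)\cong H^j_{par}(G,\A)\oplus\bigoplus_{c\ne\{1\}}\Ext^j_\cT(\A,\cR_c).
\]
The summand of a conjugacy class $c$ vanishes if $c$ is finite and its elements have no fixed points. In particular, if $G$ is abelian and $\alpha$ is free, then
\[
HH^j(\cR,\cR)\cong H^j_{par}(G,\A),\qquad j\le n.
\]
\end{thrm}
\begin{proof}
The $\cT$-module $\A$ is of type $\FP_n$. For $j\le n$, the functor $\Ext^j_\cT(\A,-)$ is thus the cokernel of a map between functors $\Hom_\cT(L,-)$ with $L$ finitely generated. So it commutes with direct sums, and the decomposition follows from \eqref{classes} and Theorem~\ref{les}. If $c$ is as stated, then $\{(x,xt)\mid t\in c,\ x\in X_t\}$ is a compact subset of $Y\setminus\Delta$. Hence $\cR_c$ is distant.
\end{proof}

We next show how this breaks down. Until the end of the section, $\alpha$ is global, and $G$ is of type $\FP$ over $K$ with $\mathrm{cd}_K\,G=d$. Then $H^*_{par}(G,M)=H^*(G,M)$ for all $\cT$-modules $M$, so $\Hdim\cR\le d+1$ by Theorem~\ref{les}. Dualizing a resolution of $K$ of length $d$ by finitely generated projective modules, we obtain
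\[
H^d(G,-)=\Xi\otimes_{KG}-,\qquad\text{where }\ \Xi=H^d(G,KG)\ne0.
\]

\begin{lem}\label{nonzero}
Let $M=\bigoplus_{k\ge1}M_k$, where each $M_k$ is distant. Suppose that $\xi\in\Xi$ and $m_k\in M_k$ satisfy $\xi\otimes m_k\ne0$ in $\Xi\otimes_{KG}M_k$ for all $k$. Suppose also that each element of $J$ annihilates all but finitely many $m_k$. Then $\Ext^{d+1}_\cT(\A,M)\ne0$.
\end{lem}
\begin{proof}
As $\cI=\cT J$, the formula $z\mapsto\sum_kzm_k$ defines an element $m\in\M(M)$. Its projection to $\M(M_k)=M_k$ is $m_k$. So all the projections of $\xi\otimes m\in H^d(G,\M(M))$ are nonzero, whereas a class coming from $H^d(G,M)$ has only finitely many nonzero projections. It remains to apply Theorem~\ref{les}.
\end{proof}

\begin{thrm}\label{obstruction}
Suppose that every neighbourhood of $\Delta$ contains a point whose orbit closure is disjoint from $\Delta$. Then $\Hdim\cR=d+1$, and $\cR$ is not bi-$\FP_{d+1}$. This applies to every minimal action of $\Z^d$ on an infinite space $X$.
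\end{thrm}
\begin{proof}
Choose such points $p_k$ approaching $\Delta$. Let $M_k$ be the space of finitely supported functions $\phi:G\to K$, with
\[
(f\dl_h\cdot\phi)(g)=f(p_kg)\phi(gh).
\]
This $\cT$-module is distant. As a $KG$-module it is free on $m_k=1_{\{1\}}$, and $fm_k=f(p_k)m_k$. So Lemma~\ref{nonzero} applies with any $\xi\ne0$, and $\Hdim\cR=d+1$ by Proposition~\ref{reduce}. Since $\Ext^{d+1}_\cT(\A,M_k)=0$ for all $k$, the functor $\Ext^{d+1}_\cT(\A,-)$ does not commute with direct sums. Hence $\cR$ is not bi-$\FP_{d+1}$.

In an infinite minimal $\Z^d$-space the orbits are infinite, so there are pairs $x\ne xt$ arbitrarily close to $\Delta$. The fixed set of such a $t$ is closed, invariant and proper, and therefore empty. So $\{(z,zt)\mid z\in X\}$ is a closed invariant set disjoint from $\Delta$.
\end{proof}

\begin{prop}\label{top}
If $\operatorname{char}K=0$ and $G=\Z^d$, $d\ge1$, acts freely on $X$, then $HH^{d+1}(\cR,\cR)\ne0$, whereas $H^{d+1}_{par}(G,\A)=0$.
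\end{prop}
\begin{proof}
Let $\mu$ be an invariant probability measure on $X$. By Poincar\'e recurrence there are distinct nonzero $t_k\in G$ such that $U_k=\{x\mid x\sim_kxt_k\}$ has positive measure. The module $M_k=\A\dl_{t_k}$ is distant, and it is isomorphic to $\A$ as a $KG$-module. Put $m_k=1_{U_k}\dl_{t_k}$. Each element of $J$ annihilates almost all $m_k$.

Here $\Xi=K$, so $\Xi\otimes_{KG}M_k$ is the space of coinvariants of $\A$. Integration against $\mu$ shows that the class of $1_{U_k}$ is nonzero when $K=\mathbb Q$, and it remains nonzero after extension of scalars. Since $\bigoplus_kM_k$ is a direct summand of $\cR$, the result follows from Lemma~\ref{nonzero}.
\end{proof}

\section{Subshifts}\label{sec:sub}

Let $\Sigma$ be a finite alphabet and $X\sst\Sigma^G$ a subshift, that is, a closed set invariant under $(xg)_h=x_{gh}$. Let $x\sim_ry$ mean that $x$ and $y$ agree on $S_r$. Then $D_r(x,y)=D(x,y)S_r$, where
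\[
D(x,y)=\{g\in G\mid x_g\ne y_g\}.
\]
By Lemma~\ref{close} and Remark~\ref{global}, Theorem~\ref{main} takes the following form.

\begin{cor}\label{subshift}
The crossed product of a subshift $X$ is bi-$\FP_n$ if and only if $G$ is of type $\FP_n$ over $K$ and the sets $D(x,y)$, $x\ne y$, are uniformly $(n-2)$-acyclic.
\end{cor}

This has a consequence for groups, which may be compared with the criterion for wreath products in \cite{BCK}.

\begin{cor}
Let $M$ be a $\Z G$-module of finite exponent with generators $m_1,\dots,m_k$. The group $M\rtimes G$ is of type $\FP_n$ over $\mathbb C$ if and only if $G$ is, and the sets
\[
\{g\in G\mid\chi(gm_i)\ne1\text{ for some }i\},\qquad 1\ne\chi\in\Hom(M,\mathbb C^*),
\]
are uniformly $(n-2)$-acyclic over $\mathbb C$.
\end{cor}
\begin{proof}
The map $\chi\mapsto(\chi(gm_1),\dots,\chi(gm_k))_{g\in G}$ identifies $\Hom(M,\mathbb C^*)$ with a subshift $X$, and the Fourier transform gives $\mathbb C[M\rtimes G]\cong C(X)\rtimes G$. The set $D(\chi',\chi'\chi)$ is the one displayed. By Proposition~\ref{reduce}, applied to a point, a group algebra is bi-$\FP_n$ if and only if the group is of type $\FP_n$.
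\end{proof}

\subsection{Entropy and tameness}

In the rest of the paper $G=\Z^d$, $d\ge1$, and $S_r$ is the set of lattice points in the closed Euclidean ball of radius $r$ about the origin.

For $D\sst\Z^d$ let $\check C_R(D)$ be the simplicial complex of the finite subsets of $D$ which lie in a closed ball of radius $R$. An $r$-small set belongs to $\check C_r(D)$, and a simplex of $\check C_r(D)$ is $2r$-small. So uniform acyclicity can be tested on the complexes $\check C_R(D)$. By the nerve theorem, which is natural in $R$, it can equally be tested on the open $R$-neighbourhoods of $D$ in $\bbR^d$.

\begin{prop}
If the crossed product of a $\Z^d$-subshift $X$ is bi-$\FP_2$, in particular if it is finitely presented, then $X$ has zero entropy.
\end{prop}
\begin{proof}
By Corollary~\ref{subshift} there is an integer $c$ such that each $D(x,y)$ is connected by steps of length $\le c$. Let $F$ be a large box tiled by cubes of side $L>2c$. Let $W$ be the union of the inner collars of width $c$ of these cubes, and call the rest of a cube its core.

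Fix $x\in X$. If $y\in X$ agrees with $x$ on $W$ but not on $F$, then $D(x,y)$ lies in a single core. This core is the same for any two such points $y$ and $z$, for otherwise $D(y,z)$ would be disconnected. Hence at most $|\Sigma|^{|W|+L^d}$ patterns occur on $F$. The entropy is therefore at most $(2cd/L)\log|\Sigma|$, and $L$ is arbitrary.
\end{proof}

\begin{defn}
Let $\mathsf N(X)$ be the set of unit vectors $v\in\bbR^d$ for which there exist $x,y\in X$ that differ at $0$ and agree on $\{h\mid\langle h,v\rangle<0\}$. The subshift $X$ is \emph{$m$-tame} if $0$ does not belong to the convex hull of $m$ or fewer vectors of $\mathsf N(X)$.
\end{defn}

The set $\mathsf N(X)$ is closed, since $X$ is compact. It parametrizes the nonexpansive half-spaces of \cite{ELMW}. The next proof uses the filtration of a \v Cech complex by smallest enclosing balls, which is familiar in computational topology \cite{BaEd}.

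\begin{thrm}\label{tame}
The crossed product of an $m$-tame $\Z^d$-subshift is bi-$\FP_m$ over every field.
\end{thrm}
\begin{proof}
By compactness, $\mathsf N(X)$ has an open neighbourhood $\mathsf N'$ in the sphere such that $0$ is not in the convex hull of $m$ or fewer vectors of $\mathsf N'$. We claim that there is $R_0>0$ with the following property: if $x\ne y$, $p\in\bbR^d$, and $h$ is a point of $D(x,y)$ nearest to $p$ with $|h-p|\ge R_0$, then $(h-p)/|h-p|\in\mathsf N'$.

Otherwise, after translating $h$ to $0$, we get unit vectors $v_k\notin\mathsf N'$, numbers $R_k\to\infty$, and pairs which differ at $0$ and agree on the open ball of radius $R_k$ centred at $-R_kv_k$. Pass to a subsequence along which the pairs converge and $v_k\to v$. Any $h$ with $\langle h,v\rangle<0$ lies in almost all of these balls. Hence $v\in\mathsf N(X)$, which contradicts $v\notin\mathsf N'$.

Let $D=D(x,y)$, $x\ne y$, and $R\ge R_0$. We show that $\check C_R(D)$ has no reduced homology in degrees $\le m-2$. Every nonempty finite set $\sigma$ has a unique smallest enclosing ball. A closed ball $O\supseteq\sigma$ is that ball if and only if its centre lies in the convex hull of $\sigma\cap\partial O$. Only finitely many radii below a given bound occur for subsets of $\Z^d$. So the full simplex on $D$ is obtained from $\check C_R(D)$ by a sequence of steps, each of which adds the simplices of one radius $\rho>R$. The relative chain complex of such a step is a direct sum of complexes $C_O$, where $O$ runs over the balls of radius $\rho$, and $C_O$ is spanned by the simplices with smallest enclosing ball $O$.

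If the interior of $O$ contains a point $h\in D$, then adding or deleting $h$ preserves the property of having smallest enclosing ball $O$. So the join with $h$ contracts $C_O$. If there is no such point, then all points of $D\cap O$ are nearest to the centre of $O$, and their directions lie in $\mathsf N'$. In this case each simplex of $C_O$ has at least $m+1$ vertices.

In both cases $H_j(C_O)=0$ for $j\le m-1$. Thus the homology of the full simplex relative to $\check C_R(D)$ vanishes in degrees $\le m-1$, which gives our assertion. It remains to apply Corollary~\ref{subshift}.
\end{proof}

For subshifts of finite type and $m=2$, the induction of Bieri and Strebel \cite{BS} gives more.

\begin{prop}
The crossed product of a $2$-tame $\Z^d$-subshift of finite type is finitely presented.
\end{prop}
\begin{proof}
Given an integer $L$, call $g\in\Z^d$ \emph{good} if, for $x\in X$, the symbol $x_g$ is determined by the restriction of $x$ to
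\[
F_g=\{h\in\Z^d\mid |h-g|\le L,\ |h|<|g|\}.
\]
For all large $L$, one of $g$ and $-g$ is good whenever $|g|>L$. Otherwise the limit argument of the previous proof would give a vector $v$ with $\pm v\in\mathsf N(X)$. Fix such an $L$, large enough for $X$ to be defined by its patterns on $S_L$.

Let $\mathcal U$ be generated over $K\Z^d$ by orthogonal idempotents $e_a$, $a\in\Sigma$, with sum $1$, subject to the following finitely many relations on their conjugates $e_a(h)$, $h\in\Z^d$. First, $e_a(0)$ commutes with $e_b(h)$ for $|h|\le2L$. Second, $\prod_{h\in S_L}e_{\pi(h)}(h)=0$ for each pattern $\pi$ on $S_L$ which does not occur in $X$.

If $g$ is good, then these relations express $e_b(g)$ as a polynomial in the $e_a(h)$, $h\in F_g$. The commutation relations for $g$ and for $-g$ are conjugate to each other. So, by induction on $|g|$, all the $e_a(h)$ commute. Hence $\mathcal U$ is the quotient of $C(\Sigma^{\Z^d})\rtimes\Z^d$ by the ideal generated by the forbidden patterns, and this quotient is $\cR$.
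\end{proof}

\begin{exm}
Let $*$ be any quasigroup operation on $\Sigma$, and let $X\sst\Sigma^{\Z^2}$ be given by $x_{(i,j+1)}=x_{(i,j)}*x_{(i+1,j)}$. Any two of these three symbols determine the third. So $\mathsf N(X)$ is contained in the set of the three outer normals of a triangle, and $\cR$ is finitely presented. For $\Sigma=\Z/2$ and $K=\mathbb C$ one gets the group algebra of a metabelian group, but in general no group is involved.
\end{exm}

\subsection{Simple algebras of a given finiteness length}

By Theorem~\ref{obstruction}, the crossed product of an infinite minimal $\Z^d$-subshift is at best bi-$\FP_d$. We show that this bound is attained.

Let $\omega:\{0,1,2,\dots\}\to\{0,1\}$ be a sequence which is not eventually constant, and let $\nu$ be the valuation of the ring $\Z_2$ of $2$-adic integers. We say that $\xi\in\{0,1\}^\Z$ \emph{codes} $c\in\Z_2$ if $\xi(n)=\omega(\nu(c+n))$ whenever $c+n\ne0$. The set of such pairs $(\xi,c)$ is closed, and two sequences which code the same $c$ differ in at most one place.

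\begin{lem}\label{code}
If $\xi$ codes $c$, then both $\omega$ and $c$ are determined by $\xi$.
\end{lem}
\begin{proof}
The sequence $\xi$ is equal to $\omega(0)$ on one residue class modulo $2$. On the other class it is nonconstant and, after reindexing, is a code for the shifted sequence $\omega(k+1)$. So $\omega$ is recovered inductively.

Suppose that $\xi$ also codes $c'\ne c$. For each $k>\nu(c-c')$ choose $n\in\Z$ with $\nu(c+n)=k$. Then $\nu(c'+n)=\nu(c-c')$, whence $\omega(k)=\omega(\nu(c-c'))$. Thus $\omega$ is eventually constant, a contradiction.
\end{proof}

Consider the linear forms
\[
\lb_i(h)=h_1+ih_2+\dots+i^{d-1}h_d,\qquad 1\le i\le2d-1.
\]
Each of them maps $\Z^d$ onto $\Z$, and any $d$ of them are linearly independent over $\mathbb Q$. Let $X^\omega$ consist of the configurations
\[
x_h=\big(\xi_1(\lb_1(h)),\dots,\xi_{2d-1}(\lb_{2d-1}(h))\big),\qquad h\in\Z^d,
\]
such that, for some $c\in\Z_2^d$, each $\xi_i$ codes $\lb_i(c)$. This is a nonempty subshift. By Lemma~\ref{code}, the point $c$ is determined by $x$, and the point which corresponds to $xg$ is $c+g$. Hence the action is free. By the same lemma, the subshifts $X^\omega$ are pairwise disjoint.

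\begin{lem}\label{slabs}
The sets $D(x,x')$, where $x\ne x'$ in $X^\omega$, are uniformly $(d-2)$-acyclic.
\end{lem}
\begin{proof}
Let $(c,\xi_i)$ and $(c',\xi'_i)$ correspond to $x$ and $x'$, and put $E_i=\{n\mid\xi_i(n)\ne\xi'_i(n)\}$. Then $D=D(x,x')$ is the union of the sets $\{h\in\Z^d\mid\lb_i(h)\in E_i\}$. If $c=c'$, then each $E_i$ has at most one element. If $c\ne c'$, then at most $d-1$ of the forms vanish at $c-c'$. In that case at least $d$ of the $E_i$ are nonempty, by Lemma~\ref{code}.

For $R>0$ let $\mathcal L_i$ be the set of connected components of the open $R$-neighbourhood of $E_i$ in $\bbR$. Let $U_R\sst\bbR^d$ be the union of the open convex sets $\lb_i^{-1}(L)$, $L\in\mathcal L_i$. Those with the same $i$ are disjoint, while any $d$ or fewer with distinct $i$ have a common point. So the nerve of this cover has the same $(d-1)$-skeleton as the join of the nonempty sets $\mathcal L_i$. The join is a simplex if $c=c'$. If $c\ne c'$, then it has at least $d$ factors and is $(d-2)$-connected. In both cases $\wH_j(U_R)=0$ for $j\le d-2$.

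It remains to compare $U_R$ with the neighbourhoods of $D$. There is a constant $C$, depending only on $d$, such that the open $R$-neighbourhood of $D$ lies in $U_{CR}$, and $U_R$ lies in the open $(R+C)$-neighbourhood of $D$. For the second inclusion, given $p$ with $|\lb_i(p)-n|<R$ and $n\in E_i$, round $p_2,\dots,p_d$ to integers $h_2,\dots,h_d$ and solve $\lb_i(h)=n$ for $h_1$.
\end{proof}

\begin{thrm}\label{example}
Let $d\ge2$, let $X$ be a minimal subshift of $X^\omega$, and put $\cR=C(X)\rtimes\Z^d$. Over every field, $\cR$ is a finitely generated simple algebra which is bi-$\FP_d$ but not bi-$\FP_{d+1}$. One has $\Hdim\cR=d+1$ and
\[
HH^j(\cR,\cR)\cong H^j(\Z^d,C(X)),\qquad j\le d,
\]
while in characteristic zero this isomorphism fails for $j=d+1$. For all but countably many $\omega$, the algebra $\cR$ is not finitely presented.
\end{thrm}
\begin{proof}
The action is free and minimal, so $\A$ is maximal commutative in $\cR$ and has no nonzero proper invariant ideals. By \cite{GOR}, these two properties are equivalent to the simplicity of $\cR$. Lemma~\ref{slabs} and Corollary~\ref{subshift} show that $\cR$ is bi-$\FP_d$. The other homological statements are Theorem~\ref{obstruction}, Theorem~\ref{compare} and Proposition~\ref{top}.

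With $\Sigma=\{0,1\}^{2d-1}$, the algebra $\cR$ is the quotient of the finitely generated algebra $C(\Sigma^{\Z^d})\rtimes\Z^d$ by the ideal $C(\Sigma^{\Z^d}\setminus X)\rtimes\Z^d$. If $\cR$ is finitely presented, then this ideal is finitely generated. The complement of $X$ is then the union of the translates of one clopen set. There are only countably many such $X$, and the subshifts $X^\omega$ are pairwise disjoint.
\end{proof}

\end{document}
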